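# A short proof of volume entropy rigidity for random groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua proved that a random group at low density has a unique normalized weight minimizing the volume entropy, and that this weight is almost uniform. We give an elementary proof of all three main theorems of that paper. Strict convexity of the entropy, previously deduced from the rigidity of Manhattan curves, follows from Kraft's inequality for a free monoid of geodesic words. The proof also enlarges the range of densities and gives an exponentially small error term.

## 1. Introduction

### Definitions

Let $A$ be an alphabet of $m\ge2$ generators, let $S=A\sqcup A^{-1}$, and put $q=2m-1$. Let $F$ be the free group on $A$. Let $G=\langle A\mid\mathcal R\rangle$, where $\mathcal R$ is a finite set of nonempty cyclically reduced words, closed under rotation and inversion.

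A *weight* is a function $w:S\to(0,\infty)$ with $w(s)=w(s^{-1})$. For a word $x$, write $|x|$ for its length, $w(x)$ for the sum of the weights of its letters, and $\#_a(x)$ for the number of its letters equal to $a^{\pm1}$. For $g\in G$, let $|g|_w$ be the least weight of a word representing $g$. Words attaining it are *$w$-geodesics*. The *volume entropy* is
$$h(w)=h_G(w)=\lim_{R\to\infty}\frac1R\ln\#\{g\in G:|g|_w\le R\}.$$
Let $W$ be the open simplex of weights with $\sum_{s\in S}w(s)=1$, and let $w_*\equiv 1/(2m)$.

A *piece* is a common prefix of two distinct relators. Condition $C'(\lambda)$ says that every piece contained in a relator $r$ has length $<\lambda|r|$. As in [H, §4], we assume throughout that $0<\lambda\le1/8$. Hua calls the presentation *$\lambda$-translation-apparent* if it satisfies $C'(\lambda)$ and, for all $r\in\mathcal R$, all $a\in A$ and all subwords $x$ of $r$:

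- **(i)** if $x$ is a power of a letter, then $|x|<\lambda|r|$;
- **(ii)** if $|x|=\lceil4\lambda|r|\rceil$, then $\#_a(x)<\frac12\#_a(r)$;
- **(iii)** if $|x|=\lceil\lambda|r|\rceil$, then $\#_a(x)>|x|/(8m)$.

For a *random presentation at density $d$*, choose $\lfloor q^{d\ell}\rfloor$ independent uniform cyclically reduced words of length $\ell$, and close under rotation and inversion. The theorems below also hold with fewer relators. "A.a.s." means with probability tending to $1$ as $\ell\to\infty$.

### Results

Put $d_m^*=1/(40\,q\ln q)$. Note that $d_m^*\le1/(120\ln3)<1/128$.

**Theorem 1 (Rigidity).** *For a $\lambda$-translation-apparent presentation, $h_G$ is strictly convex on $W$ and has compact sublevel sets. In particular it has a unique minimizer.*

**Theorem 2 (Genericity).** *At density $d<d_m^*$, the random presentation is a.a.s. $\frac1{16}$-translation-apparent.*

**Theorem 3 (Almost-uniformity).** *Let $d<d_m^*$ and $\varepsilon>0$. Put $\eta_\ell=24mq^m\ell\,q^{-(1/128-d)\ell}$. Then a.a.s.:*

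*(a) $h_F(w)-\eta_\ell\le h_G(w)\le h_F(w)$ for all $w\in W$;*

*(b) $h_G$ has a unique minimizer $w_0\in W$, with $\|w_0-w_*\|<\varepsilon$ and $|h_G(w_0)-\min_W h_F|<\varepsilon$.*

**Theorem 4.** *Conclusion (b) holds a.a.s. at every density $d<1/16$, for every $m\ge2$.*

### Previous work and what is new

Lim [Li] proved uniqueness of the minimizer for finite graphs, which covers $G=F$. Shukhov [Sh] and Ollivier [O2] compared the unweighted growth of small cancellation groups and of random groups, respectively, with that of $F$.

Hua [H] proved Theorem 1 for torsion-free hyperbolic $G$. Hua also proved Theorems 2 and 3, with error $O(1/\ell)$ in (a), in the smaller range
$$d<\frac{(m-1)^2}{6144\,m^2q^2\ln q}.$$
For $m=2$ this bound is about $1/243000$, whereas $d_2^*\approx1/132$. I know of no other proof of these theorems.

The main contribution here is a simpler proof, which makes the following replacements.

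| Step | Tools in [H] | Tools here |
|---|---|---|
| Strict convexity | Manhattan curve and length spectrum rigidity [CT], which rest on Patterson–Sullivan theory | Euler's formula and Kraft's inequality |
| Existence of a minimizer | Free subgroups of hyperbolic groups | The same Kraft inequality |
| Genericity | A Chernoff bound for Markov chains [Le] and Cheeger's inequality | Markov's inequality |
| Comparison with $F$ | Correlation polynomials [My], location of roots, rational approximation of weights | One counting inequality for real weights |

The improved bounds and Theorem 4 are by-products. Theorem 4 partly answers Hua's question [H, §7] of which densities give a unique minimizer.

We use only three classical facts.

- **Van Kampen's lemma** [LS, §§V.1–V.2]. A simple closed curve in the Cayley graph bounds a reduced diagram homeomorphic to a disc. Its faces are labelled by relators and its interior arcs by pieces.
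- **Greendlinger's lemma** [LS, §V.4]. Under $C'(\lambda)$ with $\lambda\le1/6$, a nonempty reduced word that is trivial in $G$ shares a subword of length $>(1-3\lambda)|r|$ with some relator $r$.
- **Random small cancellation** [G, §9.B], [O1]. At density $d<\lambda/2$, condition $C'(\lambda)$ holds a.a.s.

## 2. Two facts about entropy

Clearly $h(tw)=h(w)/t$, and $w\le w'$ implies $h(w)\ge h(w')$. These two properties imply that $h$ is continuous. Put $Z(w)=\sum_{g\in G}e^{-|g|_w}$.

**Lemma 5.** *$Z(w)<\infty$ if and only if $h(w)<1$.*

*Proof.* Let $V(R)=\#\{g:|g|_w\le R\}$ and $c=\max w$. Cutting a geodesic into $k$ parts gives $V(kR)\le V(R+c)^k$, so $V(R+c)\ge e^{h(w)R}$. Hence $Z(w)=\int_0^\infty V(R)e^{-R}\,dR$ diverges if $h(w)\ge1$. It plainly converges if $h(w)<1$. ∎

The next lemma is a form of the Kraft–McMillan inequality of coding theory.

**Lemma 6.** *Let $B$ be a set of words such that distinct finite sequences of words from $B$ have distinct products in $G$. Then $\sum_{x\in B}e^{-h(w)w(x)}\le1$ for every weight $w$.*

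*Proof.* For $t>h(w)$ we have
$$\sum_{k\ge0}\Big(\sum_{x\in B}e^{-tw(x)}\Big)^k\le Z(tw)<\infty,$$
so the inner sum is less than $1$. Let $t\downarrow h(w)$. ∎

## 3. Rigid edges

In this section we assume only $C'(\lambda)$. We identify words with paths in the Cayley graph.

An *overlap* of a word $x$ is a subword $f$ of $x$ that is also a subword of a relator $r$. Its *size* is $|f|/|r|$. A reduced word is *tame* if all its overlaps have size at most $1-3\lambda$. By Greendlinger's lemma, tame paths never revisit a vertex.

An edge of a path is *rigid* if all overlaps containing that edge have size $<\lambda$. A reduced word is *rigid* if all its edges are. Rigid words are tame.

The following proof is the curvature count behind Strebel's description of bigons [St].

**Lemma 7.** *If $x$ and $y$ are tame paths with the same endpoints, then every rigid edge of $x$ lies on $y$. In particular, a rigid word is the only tame word representing its element of $G$.*

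*Proof.* Suppose a rigid edge $E$ of $x$ is not on $y$. Passing to subpaths, we may assume that $x$ and $y$ meet only at their two endpoints, which we call *corners*. They then bound a reduced disc diagram. The boundary of each face has total size $1$, and on that boundary:

- a piece has size $<\lambda$;
- a subpath of $x$ containing $E$ has size $<\lambda$;
- any subpath of $x$ or of $y$ has size $\le1-3\lambda$.

In particular, the diagram has more than one face.

Erase the vertices of degree two. This leaves $n_0$ vertices, all of degree at least three, $n_1$ arcs and $n_2$ faces. From $n_0-n_1+n_2=1$ and $3n_0\le2n_1$ we get $2n_1\le6n_2-6$.

For a face, let $\alpha$ be its number of exterior arcs, $\beta$ its number of interior arcs counted with multiplicity, and $\gamma$ the number of corners in the interiors of its exterior arcs. Put $\kappa=2\alpha+\beta+3\gamma$. Summing over faces gives
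$$\sum\kappa\le2n_1+6\le6n_2.\tag{1}$$

Around a face, each exterior arc is followed by an interior arc, so $\beta\ge\alpha$. A face with $\kappa\le6$ therefore falls into one of three cases.

1. $\alpha=0$ and $\beta\le6$. This is impossible, since $6\lambda<1$.
2. $\alpha=1$, $\gamma=0$ and $\beta\le4$. Here $1<(1-3\lambda)+\beta\lambda$, so $\beta=4$ and $\kappa=6$. The face does not contain $E$, since $5\lambda<1$.
3. $(\alpha,\beta,\gamma)=(1,1,1)$ or $(2,2,0)$, so $\kappa=6$. The boundary consists of at most two pieces and two further paths, each a subpath of $x$ or of $y$. The face does not contain $E$, since otherwise its total size would be less than $2\lambda+\lambda+(1-3\lambda)=1$.

Thus every face has $\kappa\ge6$, and the face containing $E$ has $\kappa\ge7$. This contradicts (1). ∎

## 4. Proof of Theorem 1

In this section we assume $C'(\lambda)$ and (i). Condition (ii) enters only in the last paragraph. Fix an integer $N\ge2$ larger than the length of every relator.

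### Existence

Let $a,b\in A$ be distinct. By (i), every overlap of a reduced word in $a^{\pm N},b^{\pm N}$ has size $<2\lambda$. Such words are tame, so $a^N$ and $b^N$ freely generate a free subgroup. Lemma 6 gives
$$e^{-Nh(w)w(a)}+e^{-Nh(w)w(b)}\le1.$$
Hence $h>0$. Moreover, if $w\in W$ and $h(w)\le H$, then $e^{-NHw(a)}\le1-e^{-NH}$ for every $a$. This bounds all coordinates of $w$ away from zero. So the sublevel sets of $h$ in $W$ are compact, and a minimizer exists.

### Strict convexity

Call a weight $w$ *admissible* if all overlaps of $w$-geodesics have size at most $1-4\lambda$. This property is unchanged by scaling $w$.

**Proposition 8.** *Let $u\ne v$ be weights with $h(u)=h(v)=1$, and let $0<t<1$. If $w=(1-t)u+tv$ is admissible, then $h(w)<1$.*

The proof uses the first-return decomposition familiar from symbolic dynamics, applied to a long power of a generator.

*Proof.* Order $S$. For a word $x$, let $[x]$ be the lexicographically first $w$-geodesic representing the same element. The set $L$ of these normal forms is in bijection with $G$ and consists of tame words. It is closed under taking subwords, since improving a subword improves the whole word.

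Choose $a\in A$ with $u(a)\ne v(a)$, and put $p=a^{2N}$. By (i), all powers of $a$ are rigid. By Lemma 7, they lie in $L$.

*Step 1: cutting and gluing.* Suppose that $xy$ is tame, $x$ ends with $a^N$, and $y$ begins with $a^N$. Any overlap containing the last edge of $x$ is a power of $a$, so that edge is rigid in $xy$. By Lemma 7, the path $[xy]$ passes through the endpoint of $x$. Since $L$ is closed under subwords,
$$[xy]=[x][y].\tag{2}$$

Now suppose that $xp,py\in L$. Each subword of $xpy$ of length at most $N$ lies in $xp$ or in $py$, so $xpy$ is tame. Applying (2) in the middle of $p$ gives
$$xp\in L\ \text{ and }\ py\in L\quad\Longrightarrow\quad xpy\in L.\tag{3}$$

*Step 2: a free monoid.* Let
$$M=\{x:\ px\in L\text{ and }px\text{ ends with }p\}\subseteq L.$$
If $x\in M$, write $px=zp$. For any word $y$, (3) shows that $pxy=zpy$ lies in $L$ if and only if $py$ does. Also, it ends with $p$ if and only if $py$ does. Thus, for $x\in M$,
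$$xy\in M\iff y\in M.$$

Let $B$ be the set of nonempty words of $M$ that have no nonempty proper prefix in $M$. Every product of words of $B$ lies in $M$. Conversely, repeatedly removing the shortest nonempty prefix in $M$ factors each word of $M$ into words of $B$. The factorization is unique, because no word of $B$ is a prefix of another. Note that $a\in B$.

Since $M$ injects into $G$, Lemma 6 gives $\sum_Be^{-u(x)}\le1$ and $\sum_Be^{-v(x)}\le1$. By convexity of the exponential,
$$\sum_{x\in B}e^{-w(x)}<(1-t)\sum_{x\in B}e^{-u(x)}+t\sum_{x\in B}e^{-v(x)}\le1.$$
The first inequality is strict because of the term $x=a$. Summing a geometric series, we obtain
$$\sum_{x\in M}e^{-w(x)}<\infty.\tag{4}$$

*Step 3: from $M$ to $G$.* Let $L'$ be the set of words in $L$ that neither begin nor end with $a^{\pm1}$. Take $x\in L'$ with $|x|\ge N$. The word $a^{3N}xa^{3N}$ is reduced, and no overlap meets both outer powers. Its overlaps therefore have size at most $\lambda+(1-4\lambda)$, so it is tame.

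Applying (2) twice, its normal form is $p\,[a^Nxa^N]\,p$. Hence $x'=[a^Nxa^N]\,p$ lies in $M$. Since $x'$ represents $a^Nxa^{3N}$, the map $x\mapsto x'$ is injective. Also $w(x')\le w(x)+4Nw(a)$. Only finitely many words of $L'$ were left out, so (4) gives $\sum_{L'}e^{-w(x)}<\infty$.

Every word of $L$ has the form $a^ixa^j$ with $x\in L'$ and $i,j\in\mathbb Z$. Therefore
$$Z(w)\le\Big(\sum_{i\in\mathbb Z}e^{-|i|w(a)}\Big)^2\sum_{x\in L'}e^{-w(x)}<\infty,$$
and Lemma 5 gives $h(w)<1$. ∎

Now let $u,v\in W$ be distinct, let $0<t<1$, and suppose that $w=(1-t)u+tv$ is admissible. The weights $h(u)u$ and $h(v)v$ are distinct and have entropy $1$. With $c=(1-t)/h(u)+t/h(v)$, the weight $w/c$ lies strictly between them. Proposition 8 and the inequality between harmonic and arithmetic means give
$$h(w)<1/c\le(1-t)h(u)+th(v).\tag{5}$$

It remains to see that (ii) makes every weight admissible, by the shortening argument of [H]. Suppose a $w$-geodesic has an overlap $f$ of size $>1-4\lambda$. After rotation, the relator is $r=fg$ with $|g|<4\lambda|r|$. Then $g$ lies in a subword of $r$ of length $\lceil4\lambda|r|\rceil$, so (ii) gives $\#_a(g)<\#_a(f)$ for every $a$. Replacing $f$ by $g^{-1}$ lowers the weight, a contradiction. So (5) holds throughout $W$, and Theorem 1 is proved. ∎

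## 5. Proof of Theorem 2

A uniform reduced word of length $\ell$ is cyclically reduced with probability at least $1-1/q\ge2/3$. Each of the at most $2\ell q^{d\ell}$ words used to form $\mathcal R$ is a uniform cyclically reduced word. This gives the following union bound.

> **(U)** If a property fails for a uniform reduced word of length $\ell$ with probability at most $\pi$, then it fails for some $r\in\mathcal R$ with probability at most $3\ell q^{d\ell}\pi$.

Since $\mathcal R$ is closed under rotation, it suffices to check (ii) and (iii) for prefixes. Condition (i) follows from (iii), because $m\ge2$.

Fix $a\in A$ and generate a uniform reduced word one letter at a time. Let $\xi_j$ be the indicator that the $j$th letter is $a^{\pm1}$. Whatever the earlier letters are, this event has conditional probability between $1/q$ and $2/q$. Hence
$$\mathbb E[\theta^{\xi_j}\mid\text{earlier letters}]\le\begin{cases}e^{2(\theta-1)/q},&\theta\ge1,\\ e^{(\theta-1)/q},&0<\theta\le1.\end{cases}$$

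For (ii), put $k=\lceil\ell/4\rceil$, $X=\sum_{j\le k}\xi_j$ and $Y=\sum_{j>k}\xi_j$. Failure means $X\ge Y$. By Markov's inequality,
$$\mathbb P(X\ge Y)\le\mathbb E\big[(5/4)^X(4/5)^Y\big]\le\exp\Big(\frac k{2q}-\frac{\ell-k}{5q}\Big)\le2e^{-\ell/(40q)}.$$

For (iii), put $n=\lceil\ell/16\rceil$ and $T=\sum_{j\le n}\xi_j$. Failure implies $T\le n/(8m)\le n/(4q)$. Since $3-\ln4>8/5$,
$$\mathbb P\Big(T\le\frac n{4q}\Big)\le4^{n/(4q)}\,\mathbb E[4^{-T}]\le\exp\Big(-\frac{(3-\ln4)n}{4q}\Big)\le e^{-\ell/(40q)}.$$

By (U), conditions (i)–(iii) hold except with probability at most $9m\ell q^{d\ell}e^{-\ell/(40q)}$. This tends to $0$ when $d<d_m^*$. Finally, $C'(1/16)$ holds a.a.s. because $d<1/32$. ∎

## 6. Proof of Theorem 3

Like [Sh] and [H], we bound the entropy from below by counting rigid words. We count them by appending one letter, in the manner of Golod and Shafarevich; see [BR] for the history of this method.

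### A counting inequality

Assume $C'(\lambda)$ and fix $w\in W$. Let $f_r$ be the prefix of $r\in\mathcal R$ of length $\lceil\lambda|r|\rceil$. A reduced word is rigid exactly when it contains no $f_r$. Put
$$\psi(y)=\frac1{1+e^y},\qquad\Phi(t)=\sum_{s\in S}\psi(tw(s)).$$

Let $t>h_G(w)$. Let $P$ be the sum of $e^{-tw(x)}$ over all rigid words $x$, and let $P_s$ be the sum over those ending in $s$. By Lemma 7, rigid words inject into $G$, so
$$P=1+\sum_sP_s\le Z(tw)<\infty.$$
Put $z_s=e^{-tw(s)}$. Let $\delta_s$ be the sum of $e^{-tw(f_r)}$ over those $r$ for which $f_r$ ends in $s$.

If $x$ is rigid and does not end in $s^{-1}$, then either $xs$ is rigid, or $xs=yf_r$ for some $r$ and some rigid $y$. Therefore
$$z_s(P-P_{s^{-1}})\le P_s+\delta_sP.$$
Divide by $1+z_s$ and sum over $s$. Since $z_s=z_{s^{-1}}$, we get
$$\Phi(t)P\le\sum_s\frac{P_s+z_sP_{s^{-1}}}{1+z_s}+P\sum_s\delta_s=P-1+P\sum_s\delta_s.$$
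That is,
$$\Phi(t)\le1-\frac1P+\sum_{r\in\mathcal R}e^{-tw(f_r)}\qquad\text{for all }t>h_G(w).\tag{6}$$

### The free group

When $\mathcal R=\varnothing$, every step above is an equality. By Lemma 5, $P\to\infty$ as $t\downarrow h_F(w)$. We recover the known formula [Li], [BM]
$$\Phi(h_F(w))=1.\tag{7}$$
The function $\psi$ is convex on $[0,\infty)$, so Jensen's inequality gives $1\ge2m\,\psi\big(h_F(w)/(2m)\big)$, with equality for $w=w_*$. Hence
$$h_F(w)\ge h_F(w_*)=2m\ln q.\tag{8}$$
By Theorem 1 with $\mathcal R=\varnothing$, the weight $w_*$ is the only minimizer of $h_F$.

### Comparison of $G$ with $F$

**Proposition 9.** *Assume $C'(\lambda)$. Let $w\in W$ satisfy $w(f_r)\ge K\ge1$ for all $r\in\mathcal R$. Put $\eta=12m|\mathcal R|\,q^{m-2mK}$. If $\eta K\le1$, then*
$$h_F(w)-\eta\le h_G(w)\le h_F(w).$$

*Proof.* The upper bound holds because $G$ is a quotient of $F$. Put $H=h_F(w)$ and suppose that $t=H-\eta>h_G(w)$. By (6) and (7),
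$$\Phi(t)-\Phi(H)<|\mathcal R|e^{-tK}\le3|\mathcal R|e^{-HK}.$$

For a lower bound, note that $-\psi'(y)\ge e^{-y}/4$ for $y\ge0$. A generator $a$ of largest weight satisfies $1/(2m)\le w(a)\le1/2$. Keeping only the terms $s=a^{\pm1}$ gives
$$\Phi(t)-\Phi(H)\ge2\,\eta\,w(a)\,\frac{e^{-Hw(a)}}4\ge\frac\eta{4m}e^{-H/2}.$$
Combining the two bounds and using (8), we get $\eta<12m|\mathcal R|e^{-H(K-1/2)}\le\eta$, a contradiction. ∎

*Proof of Theorem 3.* By Theorem 2, we may assume that the presentation is $\frac1{16}$-translation-apparent. By (iii), every $w\in W$ satisfies
$$w(f_r)\ge\frac{|f_r|}{8m}\sum_{a\in A}w(a)\ge\frac\ell{256m}=:K.$$
Since $|\mathcal R|\le2\ell q^{d\ell}$, the number $\eta$ in Proposition 9 is at most $\eta_\ell$. Since $d<1/128$, we have $\eta_\ell K\to0$. This proves (a).

Theorem 1 gives a unique minimizer $w_0$. By (8) and (a),
$$h_F(w_*)-\eta_\ell\le h_F(w_0)-\eta_\ell\le h_G(w_0)\le h_G(w_*)\le h_F(w_*).$$
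So the two minimum entropies differ by at most $\eta_\ell$. Also, $w_0$ lies in the set $\{w\in W:h_F(w)\le h_F(w_*)+\eta_\ell\}$. These sets are compact, and they decrease to $\{w_*\}$ as $\eta_\ell\downarrow0$. For large $\ell$ they therefore lie within distance $<\varepsilon$ of $w_*$. This proves (b). ∎

This completes the proof of Hua's three theorems.

## 7. Proof of Theorem 4

Near $w_*$, conditions (ii) and (iii) are unnecessary.

Choose $\lambda$ with $2d<\lambda<1/8$. Then $C'(\lambda)$ holds a.a.s. So does (i), by (U), since a uniform reduced word begins with $\lceil\lambda\ell\rceil$ equal letters with probability at most $q^{1-\lambda\ell}$. Assume both conditions.

Fix a compact ball $U\subset W$ centred at $w_*$, of radius $<\varepsilon$, so small that every $w\in U$ satisfies
$$(1-4\lambda)\min w\ge4\lambda\max w\qquad\text{and}\qquad\min w\ge\frac1{4m}.$$

By the first inequality, $w(f)>w(g)$ whenever $r=fg$ and $|g|<4\lambda|r|$. So every $w\in U$ is admissible.

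By the second inequality, Proposition 9 applies on $U$ for large $\ell$, with $K=\lambda\ell/(4m)$ and
$$\eta\le24mq^m\ell\,q^{(d-\lambda/2)\ell}.$$
This bound tends to $0$ exponentially, so $h_G\to h_F$ uniformly on $U$. For large $\ell$, a minimizer $w_0$ of $h_G|_U$ therefore lies in the interior of $U$ and satisfies $|h_G(w_0)-h_F(w_*)|<\varepsilon$.

Let $v\in W$ with $v\ne w_0$. For small $t>0$, the weight $w=(1-t)w_0+tv$ lies in $U$ and so is admissible. By (5),
$$h_G(w_0)\le h_G(w)<(1-t)h_G(w_0)+t\,h_G(v).$$
Hence $h_G(v)>h_G(w_0)$, and $w_0$ is the unique minimizer on all of $W$. ∎
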